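\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dav}{d_{\mathrm{av}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ti}{\widetilde}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Nonexistence of exact dispersion management solitons]{Nonexistence of exact dispersion management solitons for nonzero average dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
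We prove that the cubic nonlinear Schr\"odinger equation with a two-step dispersion map has no exponentially localized breathers when the average dispersion is nonzero and avoids an explicit sequence of values. In fact, no nonzero solution stays uniformly exponentially localized. This excludes periodic, subharmonic, quasi-periodic and traveling pulses, at every power and for both signs of the average dispersion. In particular, the solitons of the averaged equation cannot be corrected to exact ones. The proof is not perturbative. It uses the integrability of the equation on each piece of the fiber to show that the scattering data of a localized solution decay super-exponentially, and then compares the Fredholm determinants of a focusing and a defocusing piece.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The periodically managed equation}
We show that an exponentially localized pulse cannot keep its localization forever under the dispersion managed nonlinear Schr\"odinger equation
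\begin{equation}\label{eq:nls}
 i\partial_t u+d(t)\partial_x^2u+\gamma(t)|u|^2u=0,\qquad (t,x)\in\R^2 .
\end{equation}
The coefficients describe a fiber built from two alternating pieces. There are \emph{junctions} $t_n<t_{n+1}$, $n\in\Z$, with $t_{n+2}=t_n+L$, and
\[
 d(t)=d_n,\quad \gamma(t)=\gamma_n\qquad\text{for } t_n\le t<t_{n+1},
\]
where the real numbers $d_n,\gamma_n$ depend only on the parity of $n$. We write
\[
 \Delta_n=d_n(t_{n+1}-t_n),\qquad \delta=\Delta_0+\Delta_1=L\dav
\]
for the dispersion accumulated along one piece and along one period, so $\dav$ is the average dispersion. A \emph{solution} is the global $L^2$ solution obtained by solving the cubic equation on each piece, see \cite{Tsutsumi,ASS}. It depends continuously on its data and conserves the power $\|u(t)\|^2=\int|u(t,x)|^2dx$.

Our assumptions on the fiber are
\begin{enumerate}
\item[\textbf{A1})] $d_0d_1<0$ and $\gamma_0\gamma_1>0$.
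\item[\textbf{A2})] $\dav\neq0$.
\item[\textbf{A3})] $\Delta_0/\delta$ is not an integer.
\end{enumerate}

\begin{remarks}
(i) Assumption A1 describes the usual situation, in which anomalous and normal dispersion alternate and the Kerr coefficient keeps its sign. Assumption A3 says that the accumulated dispersion never has the same value at two different junctions.

(ii) The standard model of strong dispersion management is $\gamma=1$ and
\begin{equation}\label{eq:model}
 d(t)=\varepsilon^{-1}d_{\mathrm{per}}(t/\varepsilon)+\dav,\qquad
 d_{\mathrm{per}}=\mathbf 1_{[0,1)}-\mathbf 1_{[1,2)}\ \text{ with period }2 .
\end{equation}
It obeys A1 through A3 if $0<\varepsilon|\dav|<1$ and $\varepsilon|\dav|\notin\{\frac13,\frac15,\frac17,\dots\}$.
\end{remarks}

The main result is

\begin{theorem}[Loss of localization]\label{thm:main}
Assume A1 through A3. For all $\alpha_0,\lambda,B>0$ there is $N\in\N$ such that no solution of \eqref{eq:nls} with power at least $\lambda$ obeys
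\begin{equation}\label{eq:loc}
 \inf_{x_1\in\R}\big\|e^{\alpha_0|x-x_1|}u(t_n)\big\|\le B
\end{equation}
for $N$ consecutive values of $n$. In particular, for every nonzero solution and every $\alpha_0>0$, the left hand side of \eqref{eq:loc} is unbounded as $n\to\infty$.
\end{theorem}

\begin{corollary}[Nonexistence of exact solitons]\label{cor:main}
Assume A1 through A3. Let $u$ be a solution with
\[
 |u(t+mL,x)|=|u(t,x-x_1)|
\]
for some $m\in\N$ and $x_1\in\R$. If for each $n$ there is $\alpha_0>0$ with $e^{\alpha_0|x|}u(t_n)\in L^2$, then $u=0$.
\end{corollary}

\begin{remarks}
(i) Nothing is assumed about the size, the symmetry or the shape of the pulse, and the fiber need not be close to any limiting regime. Since Theorem \ref{thm:main} does not require periodicity, it also excludes quasi-periodic pulses that are uniformly exponentially localized.

(ii) Assumption A1 cannot be dropped. Let $\gamma=2$, let $d=1$ on a piece of any length, and let $d=\frac14$ on a piece of length $\pi$. The function $\operatorname{sech}x$ is a soliton on the first piece. On the second piece it is the initial value of the two-soliton of Satsuma and Yajima \cite{SY}, which returns to $e^{i\pi/4}\operatorname{sech}x$ at the end of the piece. So this fiber carries an exact breather, although it obeys A2 and A3.

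(iii) The method has limits. It gives no information for $\dav=0$, for the countably many values excluded by A3, or for pulses that decay more slowly than every exponential. The number $N$ is obtained by compactness and is not explicit.
\end{remarks}

The proof is organized as follows. On each piece, \eqref{eq:nls} is integrable, so its scattering data evolve linearly. At a junction the same function $u(t_n)$ has two sets of scattering data, one focusing and one defocusing. In Section \ref{sec:scattering} we compare them by means of the Marchenko equation far away from the pulse, where it can be solved by iteration. The resulting bound, Proposition \ref{prop:jump}, says that at high frequencies the jump of the data acts like a source located near the pulse. Since $\dav\ne0$, what such a source emits drifts to infinity, and by A3 no other junction can absorb it. A localized solution must therefore have extremely small sources. Section \ref{sec:decay} turns this into an induction which improves the exponential decay rate of the data by a fixed amount in each step, at a polynomial cost in the constant. In Section \ref{sec:proof} we deduce that the two Fredholm determinants at a junction are entire functions of controlled growth. Because the two couplings have opposite signs, neither determinant can have a zero, and this forces $u=0$. Three elementary bounds are collected in Appendix \ref{sec:appendix}.

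\subsection{The connection with the averaged equation}
In fiber optics, $t$ is the distance along the fiber and $x$ is the retarded time. A dispersion management soliton is meant to be a localized solution of \eqref{eq:nls} that reproduces itself, up to a phase, after each period. The rigorous theory has concentrated on an approximation. Averaging \eqref{eq:nls} with the profile \eqref{eq:model} as $\varepsilon\to0$ gives the Gabitov--Turitsyn equation \cite{GT}, whose stationary solutions solve
\begin{equation}\label{eq:GT}
 \omega f=-\dav f''-\int_0^1T_r^{-1}\big(|T_rf|^2T_rf\big)\,dr,\qquad T_r=e^{ir\partial_x^2}.
\end{equation}
Ground states of \eqref{eq:GT} were constructed in \cite{ZGJT} for $\dav>0$ and in \cite{Kunze,HL} for $\dav=0$. Choi, Hundertmark and Lee \cite{CHL}, whose paper is our starting point, extended the existence theory to general nonlinearities and profiles. The solutions of \eqref{eq:GT} with $\dav\ge0$ decay exponentially \cite{EHL,GH}, the set of ground states is orbitally stable \cite{ZGJT,CHL2}, and the ground states give approximate breathers of \eqref{eq:nls} over long but finite distances \cite{ZGJT,PZ}.

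These results leave open whether the breathers themselves exist. Numerical iterations produce pulses that are periodic to very high accuracy \cite{NFD}, and pulses of multiple period have been reported \cite{ST}. On the other hand, Yang and Kath \cite{YK} computed a small radiative loss. Pelinovsky and Yang \cite{PY} derived a Fermi golden rule for this loss by a perturbation expansion for weak dispersion management. For $\dav<0$, Lushnikov \cite{Lushnikov} showed that a breather can exist only if $|\dav|$ is below a threshold depending on its amplitude. We know of no earlier nonexistence theorem for $\dav>0$ or for small negative $\dav$. Corollary \ref{cor:main} shows that, under A1 through A3, the ground states of \eqref{eq:GT} have no exponentially localized periodic counterpart in \eqref{eq:nls}, however small $\varepsilon$ is.

Several ingredients of the proof come from other work. The scattering transform is that of \cite{ZS,AKNS}, and it was applied piece by piece to two-step maps by Mikhailov and Novokshenov \cite{MN}. The determinant formula goes back to Dyson \cite{Dyson} and P\"oppe \cite{Poppe}. That complex singularities obstruct breathers is familiar from nonlinear Klein--Gordon equations \cite{SK,Denzler,BMW}, where the arguments concern small amplitudes or perturbations of the sine-Gordon equation. The formulation as a Liouville theorem for localized solutions follows Martel and Merle \cite{MM}.

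\section{Scattering estimates}\label{sec:scattering}

Complex conjugation reverses the signs of $d$ and $\gamma$, so we may assume $\delta>0$. After relabeling the junctions, $\Delta:=\Delta_0>0$ and $-\Delta<\Delta_1<0$. The accumulated dispersion $D_n=\int_{t_0}^{t_n}d(t)\,dt$ is then
\begin{equation}\label{eq:D}
 D_{2m}=m\delta,\qquad D_{2m+1}=\Delta+m\delta .
\end{equation}
By A3,
\begin{equation}\label{eq:gap}
 |D_l-D_n|\ge 2g\quad\text{for } l\ne n,\qquad\text{where } 2g:=\dist(\Delta,\delta\Z)>0 .
\end{equation}
The couplings $\kappa_n=\gamma_n/(2d_n)$ alternate in sign by A1.

In Sections \ref{sec:scattering} and \ref{sec:decay}, $u$ is a solution with
\begin{equation}\label{eq:standing}
 \|e^{\alpha_0|x|}u(t_n)\|\le B\qquad\text{for all } n\in\Z .
\end{equation}
Constants $C$ and $c$ are positive, may change from line to line, and depend only on the fiber, $\alpha_0$ and $B$. We put $\alpha_1=\alpha_0/4$ and always write
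\[
 \eta=\sigma+i\tau,\qquad z=x+iv,\qquad \ti F(z)=\overline{F(\bar z)} .
\]
Note that $|e^{iD\eta^2}|=e^{-2D\sigma\tau}$ for real $D$.

\subsection{Scattering data along the fiber}

\begin{lemma}\label{lem:smooth}
If the bound \eqref{eq:standing} holds at $t_{n-1}$ and $t_n$, then $u(t_n)$ lies in a bounded subset of the Schwartz space that depends only on the fiber, $\alpha_0$ and $B$.
\end{lemma}

\begin{proof}
This is the smoothing effect of \cite{HNT}. On $[t_{n-1},t_n]$ put $s=d_{n-1}(t-t_{n-1})$ and
\[
 J=x+2is\partial_x=e^{ix^2/4s}(2is\partial_x)e^{-ix^2/4s}.
\]
The operator $J$ commutes with the linear equation, and the Gagliardo--Nirenberg inequality gives $\|J^m(|u|^2u)\|\le C_m\|u\|_\infty^2\|J^mu\|$. By the Strichartz estimates, $\int\|u\|_\infty^2dt$ over one piece is bounded in terms of the power. Gronwall's lemma now bounds $e^{-ix^2/4\Delta_{n-1}}u(t_n)$ in every $H^m$. This function is also bounded in every polynomially weighted $L^2$ space, and the claim follows by interpolation.
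\end{proof}

Under \eqref{eq:standing}, $u(t)$ is thus a Schwartz function for all $t$, and the functions $u(t_n)$ lie in a fixed compact subset of $L^1(e^{3\alpha_1|x|}dx)$.

For a Schwartz function $q$ and $\kappa\in\R\setminus\{0\}$, let $U(x,x')$ be the propagator of the Zakharov--Shabat system
\[
 \partial_xU=\begin{pmatrix}0&q(x)e^{-i\eta x}\\-\kappa\,\overline{q(x)}e^{i\eta x}&0\end{pmatrix}U,
 \qquad\text{and write}\quad
 U(\infty,-\infty)=\begin{pmatrix}\ti a&b\\-\kappa\ti b&a\end{pmatrix}.
\]
Iteration gives
\begin{equation}\label{eq:dyson}
\begin{split}
 b(\eta)&=\sum_{m\ge0}(-\kappa)^m\!\!\int\limits_{x_1>\dots>x_{2m+1}}\!\! q(x_1)\overline{q(x_2)}\cdots q(x_{2m+1})\,e^{-i\eta(x_1-x_2+\dots+x_{2m+1})}\,dx,\\
 a(\eta)&=1+\sum_{m\ge1}(-\kappa)^m\!\!\int\limits_{x_1>\dots>x_{2m}}\!\!\overline{q(x_1)}q(x_2)\cdots q(x_{2m})\,e^{i\eta(x_1-x_2+\dots-x_{2m})}\,dx .
\end{split}
\end{equation}
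Reversing the order of the variables shows that
\begin{equation}\label{eq:reflect}
 q(-x)\ \text{ has the data }\ \ti a(-\eta),\ b(-\eta).
\end{equation}
We use three classical facts, see \cite{ZS,AKNS} and \cite[Part I, Chapters I and II]{FT}.

\begin{enumerate}
\item[(F1)] Along a Schwartz solution of $i\partial_tq+d\,\partial_x^2q+2d\kappa|q|^2q=0$, the function $a$ is constant and $b(t,\eta)=e^{-idt\eta^2}b(0,\eta)$ for real $\eta$.
\item[(F2)] If $\kappa<0$ and $b=0$ on $\R$, then $q=0$.
\item[(F3)] Let $\|q\|_{L^1}$ be small, depending on $\kappa$, and put $K(x)=\frac1{2\pi}\int_\R\frac ba\,e^{i\eta x}d\eta$. Let $k_x(s)=K(x+s)$, and let $H_x$, $\ti H_x$ be the operators on $L^2(\R_+)$ with kernels $K(x+s+s')$, $\ti K(x+s+s')$. Then the solution $A_x$ of the Marchenko equation $(1+\kappa H_x\ti H_x)A_x=k_x$ obeys
\[
 q(x)=A_x(0),\qquad \int_x^\infty|q|^2=\int_0^\infty\ti K(x+s)A_x(s)\,ds .
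\]
\end{enumerate}

By (F1), the piece $[t_n,t_{n+1}]$ carries a single function $a_n$. Let $b_n^+$ and $b_n^-$ be the function $b$ of the potential $u(t_n)$ for the couplings $\kappa_n$ and $\kappa_{n-1}$, respectively. Then
\begin{equation}\label{eq:evolution}
 b_{n+1}^-=e^{-i\Delta_n\eta^2}b_n^+ .
\end{equation}

\begin{lemma}\label{lem:basic}
Put $y_0=|\Delta_1|\alpha_1$. There is $\eta_*>1$ such that the following hold for all $n$.
\begin{enumerate}
\item[(i)] The functions $b_n^\pm$ are holomorphic for $|\tau|<\alpha_0$, and $|b_n^\pm(\eta)|\le Ce^{-y_0|\sigma|}$ for $|\tau|\le\alpha_1$.
\item[(ii)] The function $a_n$ is holomorphic for $\tau>-\alpha_0$. For $\tau\ge-3\alpha_1$ we have $|a_n|\le C$, and $|a_n-1|\le\frac12$ if in addition $|\eta|\ge\eta_*-1$.
\item[(iii)] Let $P_n$ be the monic polynomial whose zeros, with multiplicity, are those of $a_{n-1}a_n$ in $\tau>-2\alpha_1$. Then $\deg P_n\le C$, and
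\[
 |P_n/a_n|+|P_n/a_{n-1}|\le C(1+|\eta|)^C\qquad\text{for }\tau\ge-\alpha_1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The holomorphy, and uniform bounds for $b_n^\pm$ on $|\tau|\le3\alpha_1$ and for $a_n$ on $\tau\ge-3\alpha_1$, follow from \eqref{eq:dyson}. That series also shows that $a_n-1$ is the Fourier--Laplace transform of a function in a fixed compact subset of $L^1(\R_+,e^{3\alpha_1s}ds)$. So (ii) follows from the Riemann--Lebesgue lemma.

The identity \eqref{eq:evolution} extends to the strip. Consider either half of the strip $|\tau|\le2\alpha_1$, that is, $\sigma\ge0$ or $\sigma\le0$. Both $b_n^+$ and $b_{n+1}^-$ are bounded there, so by \eqref{eq:evolution} each of them is at most $Ce^{-4|\Delta_n|\alpha_1|\sigma|}$ on one of the two horizontal edges. Lemma \ref{lem:three} gives (i).

By (ii), the zeros of $P_n$ lie in $|\eta|\le\eta_*-1$. So for (iii) it suffices to bound the degree, and to bound $P_n/(a_{n-1}a_n)$ on compact subsets of $\tau>-2\alpha_1$. Any sequence of indices has a subsequence along which $a_{n-1}a_n$ converges locally uniformly in $\tau>-3\alpha_1$, and the limit is nonzero by (ii). By Hurwitz's theorem the degrees are bounded along it. The holomorphic functions $P_n/(a_{n-1}a_n)$ are then locally bounded away from the discrete zero set of the limit, and hence everywhere in $\tau>-2\alpha_1$ by the maximum principle.
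\end{proof}

We now fix
\begin{equation}\label{eq:parameters}
 \alpha=\frac{y_0}{4\Delta}<\frac{\alpha_1}4,\qquad \rho=\frac{g\alpha}{12}<\Delta\alpha,
\end{equation}
and enlarge $\eta_*$ so that $e^{-\delta\alpha\eta_*/2}\le\frac16$. Note that $|P_n(\eta)|\ge1$ for $|\sigma|\ge\eta_*$.

\subsection{Marchenko kernels}
On a focusing piece, $a_n$ may have multiple zeros and real zeros. The polynomial $P_n$ lets us avoid any discussion of them. In this subsection $q=u(t_n)$, and $(\kappa,a,b)$ stands for $(\kappa_n,a_n,b_n^+)$ or $(\kappa_{n-1},a_{n-1},b_n^-)$. We define correspondingly
\[
 G(z)=G_n^\pm(z)=\frac1{2\pi}\int_\R P_n(\eta)\frac{b(\eta)}{a(\eta)}\,e^{i\eta z}\,d\eta .
\]

\begin{lemma}\label{lem:kernel}
There are $x_0>0$, independent of $n$, and smooth functions $K=K_n^\pm$ on $(x_0,\infty)$ with $\int_{x_0}^\infty e^{\alpha_1x}|K|\,dx\le1$ such that, for $x>x_0$,
\begin{align}
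 P_n(-i\partial_x)K&=G,\label{eq:ode}\\
 q(x)&=K(x)+\sum_{m\ge1}(-\kappa)^m\Gamma_m(x),\label{eq:series}\\
 \int_x^\infty|q|^2&=\int_0^\infty\ti K(x+s)\big[(1+\kappa H_x\ti H_x)^{-1}k_x\big](s)\,ds .\label{eq:mass}
\end{align}
Here $k_x,H_x,\ti H_x$ are formed from $K$ as in (F3), $\|\kappa H_x\ti H_x\|\le\frac12$, and
\[
 \Gamma_m(z)=\int_{\R_+^{2m}}K(z+s_1)\ti K(z+s_1+s_2)K(z+s_2+s_3)\cdots\ti K(z+s_{2m-1}+s_{2m})K(z+s_{2m})\,ds .
\]
\end{lemma}

\begin{proof}
Let $q^\flat=\chi q$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ on $[x_0,\infty)$, and $\chi=0$ on $(-\infty,x_0-1]$. If $x_0$ is large, $q^\flat$ is as small as we like in $L^1(e^{\alpha_1|x|}dx)$, uniformly in $n$. Denote its data by $a^\flat,b^\flat$. By \eqref{eq:dyson}, $a^\flat-1$ and $b^\flat$ are Fourier transforms of small elements of the convolution algebra $L^1(e^{\alpha_1|x|}dx)$, and hence so is $b^\flat/a^\flat$. Let $K$ be the kernel that (F3) assigns to $q^\flat$. It is small in this algebra, and $\|H_x\|\le\|K\|_{L^1}$. So \eqref{eq:mass} follows from (F3), and \eqref{eq:series} is the Neumann series for $A_x(0)$.

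To prove \eqref{eq:ode}, let $Y=U(x_0,\infty)$, which is the same matrix for $q$ and $q^\flat$, and let $\phi=U_{12}(x_0,-\infty)$. From $U(x_0,-\infty)=Y\,U(\infty,-\infty)$ we get $\phi=bY_{11}+aY_{12}$, and likewise for $q^\flat$. Therefore
\[
 e^{i\eta x_0}P_n\Big(\frac ba-\frac{b^\flat}{a^\flat}\Big)
 =\frac{e^{i\eta x_0}}{Y_{11}}\Big(\frac{P_n\phi}{a}-\frac{P_n\phi^\flat}{a^\flat}\Big).
\]
The function $\phi$ is given by the first series in \eqref{eq:dyson} restricted to $x_1<x_0$. So $e^{i\eta x_0}\phi$ and $e^{i\eta x_0}\phi^\flat$ are bounded and holomorphic for $\tau\ge0$. Moreover, $Y_{11}$ is the function $a$ of the potential $q\mathbf 1_{[x_0,\infty)}$, so $Y_{11}$ and $a^\flat$ are holomorphic and close to $1$ there. By Lemma \ref{lem:basic}(iii), the right hand side is holomorphic and polynomially bounded in the closed upper half plane. Hence the inverse Fourier transform of $P_n(b/a-b^\flat/a^\flat)$ vanishes for $x>x_0$, which is \eqref{eq:ode}.
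\end{proof}

The induction will keep track of the following bound. It concerns only one half of the strip, and the half alternates from junction to junction.

\begin{definition}\label{def:admissible}
A pair $(y,M)$ with $y\ge y_0$ and $M\ge\max\{2,e^y\}$ is \emph{admissible} if, for all $n$ and both signs,
\begin{equation}\label{eq:admissible}
 |b_n^\pm(\eta)|\le Me^{-y|\sigma|}\qquad\text{whenever } |\tau|\le\alpha\ \text{ and }\ (-1)^n\sigma\tau\ge0 .
\end{equation}
\end{definition}

By Lemma \ref{lem:basic}(i), $(y_0,M)$ is admissible for some $M$. From now on it is essential that \emph{the constants $C$ do not depend on $y$ or $M$}. Since $M\ge\max\{2,e^y\}$, any factor $Ce^{Cy}$ can be absorbed into a power $M^C$.

If \eqref{eq:admissible} does not apply to $\eta$ at the junction $n$, then it applies at $n-1$ and $n+1$. So by \eqref{eq:evolution}, an admissible pair also obeys
\begin{equation}\label{eq:fullstrip}
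 |b_n^\pm(\eta)|\le Me^{-(y-2\Delta\alpha)|\sigma|}\qquad\text{for all } |\tau|\le\alpha .
\end{equation}

\begin{lemma}\label{lem:kernel-bounds}
Let $(y,M)$ be admissible, and put
\[
 V_n=\{v\in\R:\ -(y-\rho)\le(-1)^nv\le y-\rho-2\Delta\alpha\}.
\]
Then $G_n^\pm$ and $K_n^\pm$ extend holomorphically to the strip $|v|<y$, and
\begin{align}
 |G_n^\pm(x+iv)|&\le M^C&&\text{for } x\in\R,\ |v|\le y-\rho,\label{eq:G}\\
 |K_n^\pm(x+iv)|&\le M^C&&\text{for } x>x_0,\ |v|\le y-\rho,\label{eq:K1}\\
 |K_n^\pm(x+iv)|&\le M^Ce^{-\alpha x}&&\text{for } x>x_0,\ v\in V_n .\label{eq:K2}
\end{align}
\end{lemma}

\begin{proof}
The extension of $G$ and the bound \eqref{eq:G} follow from \eqref{eq:admissible} on the real axis and Lemma \ref{lem:basic}(iii). Now let $v\in V_n$, and move the contour defining $G$ to $\tau=\alpha$, where $|e^{i\eta z}|=e^{-\alpha x-\sigma v}$. Use \eqref{eq:admissible} where $(-1)^n\sigma\ge0$ and \eqref{eq:fullstrip} elsewhere. In both cases $|b(\eta)|e^{-\sigma v}\le Me^{-\rho|\sigma|}$ for $0\le\tau\le\alpha$. This justifies the shift and gives $|G(x+iv)|\le M^Ce^{-\alpha x}$.

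The linear differential equation \eqref{eq:ode} extends $K$ to the strip. The set $V_n$ is an interval containing $0$, because $y\ge4\Delta\alpha$. So \eqref{eq:K1} and \eqref{eq:K2} follow from Lemma \ref{lem:ode}, applied along the vertical segment from $x$ to $x+iv$, together with $\int_x^{x+1}|K|\le e^{-\alpha x}$.
\end{proof}

\subsection{The jump at a junction}
The jumps of the right and of the left reflection coefficient at $t_n$ are
\[
 R_n=\frac{b_n^+}{a_n}-\frac{b_n^-}{a_{n-1}},\qquad
 Q_n=\frac{b_n^+}{\ti a_n}-\frac{b_n^-}{\ti a_{n-1}} .
\]
They obey bounds in regions where \eqref{eq:admissible} says nothing about the individual terms.

\begin{proposition}[Jump bound]\label{prop:jump}
Let $(y,M)$ be admissible and put $y'=y-2\rho$. For all $n$ and all $\sigma\ge\eta_*$,
\begin{equation}\label{eq:jump1}
 |R_n(\sigma+\tfrac i2\alpha)|+|Q_n(\sigma-\tfrac i2\alpha)|\le M^Ce^{-y'\sigma}
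\end{equation}
and
\begin{equation}\label{eq:jump2}
 |R_n(\sigma+\tfrac{3i}2\alpha)|\le M^C
 \begin{cases}e^{-y'\sigma},& n\text{ even},\\ e^{-(y'-2\Delta\alpha)\sigma},& n\text{ odd}.\end{cases}
\end{equation}
The bound \eqref{eq:jump2} also holds for $Q_n(\sigma-\frac{3i}2\alpha)$, with even and odd exchanged.
\end{proposition}

\begin{proof}
Let $A=M^C$ be the constant in \eqref{eq:K1} and \eqref{eq:K2}, and let $x>x_0$ and $|v|\le y-\rho$. Then $v\in V_n$ or $-v\in V_n$. In the first case, the $m+1$ factors $K$ in $\Gamma_m(x+iv)$ obey \eqref{eq:K2}. In the second case, the $m$ factors $\ti K$ do. In either case, each variable $s_j$ occurs in exactly one decaying factor. Bounding the other factors by \eqref{eq:K1}, we find
\[
 |\kappa|^m|\Gamma_m(x+iv)|\le A\big(|\kappa|A^2\alpha^{-2}e^{-\alpha x}\big)^m,
\]
with an additional factor $e^{-\alpha x}$ if $v\in V_n$. So the series in \eqref{eq:series} converges to a holomorphic function for $x>x_M:=C\log M$ and $|v|<y-\rho$.

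The left hand side of \eqref{eq:series} is the same for $K_n^+$ and $K_n^-$. Thus $K_n^+-K_n^-$ is the difference of the two series, first for real arguments and then by analytic continuation. For $x>x_M$ this gives
\[
 |(K_n^+-K_n^-)(x+iv)|\le M^C\begin{cases}e^{-\alpha x},&|v|\le y-\rho,\\ e^{-2\alpha x},&v\in V_n .\end{cases}
\]
Put $E=G_n^+-G_n^-=P_n(-i\partial_z)(K_n^+-K_n^-)$. For $x>x_M+\rho$ we bound $E$ by Cauchy's estimates on discs of radius $\rho$. For the remaining $x$ we use \eqref{eq:G} and $e^{2\alpha x_M}\le M^C$. The result is that, for all real $x$,
\begin{equation}\label{eq:E}
 |E(x+iv)|\le M^C\begin{cases}\min\{1,e^{-\alpha x}\},&|v|\le y',\\
 \min\{1,e^{-2\alpha x}\},&-y'\le(-1)^nv\le y'-2\Delta\alpha .\end{cases}
\end{equation}

By Lemma \ref{lem:basic} and Fourier inversion,
\[
 P_n(\eta)R_n(\eta)=\int_{\R+iv}E(z)e^{-i\eta z}\,dz
\]
holds for $v=0$ and $|\tau|<\alpha_1$. Here $|e^{-i\eta z}|=e^{\tau x+\sigma v}$. By \eqref{eq:E}, we may move the contour to any $v$ in the first range of \eqref{eq:E} if $\tau=\alpha/2$, and to any $v$ in the second range if $\tau=3\alpha/2$. Choose the endpoint of the range whose sign is opposite to that of $\sigma$. For $|\sigma|\ge\eta_*$ we have $|P_n|\ge1$, and we obtain
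\[
 |R_n(\sigma+\tfrac i2\alpha)|\le M^Ce^{-y'|\sigma|},\qquad
 |R_n(\sigma+\tfrac{3i}2\alpha)|\le M^C\begin{cases}e^{-y'|\sigma|},&(-1)^n\sigma>0,\\ e^{-(y'-2\Delta\alpha)|\sigma|},&(-1)^n\sigma<0 .\end{cases}
\]
This contains the claims about $R_n$. Finally, $u(t,-x)$ is also a solution obeying \eqref{eq:standing}. By \eqref{eq:reflect} it has the same admissible pairs, and its function $R_n$ is $Q_n(-\eta)$. So the last display, for negative $\sigma$, gives the claims about $Q_n$.
\end{proof}

\section{Super-exponential decay of the scattering data}\label{sec:decay}

This section is where A2 and A3 do their work.

\begin{proposition}[Improving the decay rate]\label{prop:improve}
If $(y,M)$ is admissible, then so is $(y+2\rho,M^C)$.
\end{proposition}

\begin{proof}
The setting is invariant under $x\mapsto-x$ and under the shift $n\mapsto n+2$. So it suffices to prove the improved bound \eqref{eq:admissible} for $n=0,1$ and $\sigma\ge0$. For $\sigma\le\eta_*$ it is trivial, since $|b_n^\pm|\le C$ and $e^{y\eta_*}\le M^C$. The same remark controls the edge $\sigma=\eta_*$ whenever we apply Lemma \ref{lem:three} below. So let $\sigma\ge\eta_*$ and $|\tau|\le2\alpha$, and put $y'=y-2\rho$.

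\smallskip
\emph{Step 1: a gain on the real axis.} Define
\[
 w_n=\begin{cases}a_n/a_{n-1},&n\text{ odd},\\ \ti a_n/\ti a_{n-1},&n\text{ even},\end{cases}
 \qquad S_n=b_n^+-w_nb_n^- .
\]
Then $\frac13\le|w_n|\le3$, and we claim that
\begin{equation}\label{eq:source}
 |S_n(\eta)|\le M^Ce^{-y'\sigma}\qquad\text{on both lines }\tau=\pm\alpha/2 .
\end{equation}
For odd $n$, we have $S_n=a_nR_n$, so \eqref{eq:jump1} applies on the upper line, while \eqref{eq:admissible} applies on the lower line. For even $n$, we have $S_n=\ti a_nQ_n$, and the roles of the two lines are exchanged.

Define $W_n$ for $n\in\Z$ by $W_0=1$ and $W_n=w_nW_{n-1}$, and put
\[
 B_n=e^{iD_n\eta^2}b_n^+/W_n,\qquad Z_n=e^{iD_n\eta^2}S_n/W_n .
\]
By \eqref{eq:evolution}, $B_n-B_{n-1}=Z_n$. Moreover, $|B_n|\le C3^{|n|}e^{-2D_n\sigma\tau}$, and $D_n-n\delta/2$ is bounded. By our choice of $\eta_*$, $B_n$ tends to zero as $n\to+\infty$ on the line $\tau=\alpha/2$, and as $n\to-\infty$ on the line $\tau=-\alpha/2$. Hence
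\[
 B_0=-\sum_{l>0}Z_l\quad\text{for }\tau=\alpha/2,\qquad
 B_0=\sum_{l\le0}Z_l\quad\text{for }\tau=-\alpha/2 .
\]
For a real number $\varphi\notin\{D_l:l\in\Z\}$, set
\begin{equation}\label{eq:F}
 F_\varphi=B_0+\sum_{l>0,\ D_l<\varphi}Z_l-\sum_{l\le0,\ D_l>\varphi}Z_l .
\end{equation}
Both sums are finite, so $F_\varphi$ is holomorphic in the half strip and grows at most exponentially. On the two lines,
\[
 F_\varphi=-\sum_{D_l>\varphi}Z_l\quad\text{for }\tau=\alpha/2,\qquad
 F_\varphi=\sum_{D_l<\varphi}Z_l\quad\text{for }\tau=-\alpha/2 .
\]
Take $\varphi=D_j\pm g$. By \eqref{eq:gap}, $|D_l-\varphi|\ge g$ for all $l$. So \eqref{eq:source} gives, on both lines,
\[
 |e^{-i\varphi\eta^2}F_\varphi|\le M^Ce^{-y'\sigma}\sum_{l\in\Z}3^{|l|}e^{-|D_l-\varphi|\alpha\sigma}
 \le C_jM^Ce^{-(y'+g\alpha)\sigma}.
\]
By Lemma \ref{lem:three}, a bound of the same form holds for $F_\varphi$ on the real axis. Since
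\[
 F_{D_j+g}-F_{D_j-g}=Z_j,
\]
it also holds there for $Z_j$. By \eqref{eq:F} with $\varphi=g$, the functions $B_0$ and $B_1=B_0+Z_1$ are combinations of $F_g$ and a fixed finite number of the $Z_j$. This bounds $b_0^+$ and $b_1^+$, and hence all $b_n^+$ by shift invariance. As $|b_{n+1}^-|=|b_n^+|$ on the real axis, we conclude that
\begin{equation}\label{eq:gain}
 |b_n^\pm(\sigma)|\le M^Ce^{-(y'+g\alpha)\sigma}\qquad\text{for all } n .
\end{equation}

\smallskip
\emph{Step 2: a wider strip.} By \eqref{eq:evolution},
\[
 e^{iD_l\eta^2}\frac{b_l^+}{a_l}-e^{iD_{l-1}\eta^2}\frac{b_{l-1}^+}{a_{l-1}}=e^{iD_l\eta^2}R_l .
\]
On the line $\tau=3\alpha/2$, the terms on the left tend to zero as $l\to+\infty$. Therefore
\[
 \frac{b_0^+}{a_0}=-\sum_{l\ge1}e^{iD_l\eta^2}R_l,\qquad
 \frac{b_0^-}{a_{-1}}=-\sum_{l\ge0}e^{iD_l\eta^2}R_l,
\]
where $|e^{iD_l\eta^2}|=e^{-3D_l\alpha\sigma}$. For $l=2m\ge0$ we have $D_l=m\delta$. For $l=2m+1\ge1$ we have $D_l=\Delta+m\delta$, and the extra factor $e^{-3\Delta\alpha\sigma}$ absorbs the loss in \eqref{eq:jump2}. Summing over $m$ gives
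\begin{equation}\label{eq:wide0}
 |b_0^\pm(\sigma+\tfrac{3i}2\alpha)|\le M^Ce^{-y'\sigma}.
\end{equation}
On the line $\tau=-3\alpha/2$ we use $Q_l$ and sum over the past:
\[
 \frac{b_1^+}{\ti a_1}=\sum_{l\le1}e^{i(D_l-D_1)\eta^2}Q_l,\qquad
 \frac{b_1^-}{\ti a_0}=\sum_{l\le0}e^{i(D_l-D_1)\eta^2}Q_l .
\]
Here $D_1-D_l=m\delta$ for $l=1-2m$, and $D_1-D_l=\Delta+m\delta$ for $l=-2m$. The loss in Proposition \ref{prop:jump} now occurs for even $l$ and is again absorbed, so
\begin{equation}\label{eq:wide1}
 |b_1^\pm(\sigma-\tfrac{3i}2\alpha)|\le M^Ce^{-y'\sigma}.
\end{equation}

\smallskip
\emph{Step 3: interpolation.} Apply Lemma \ref{lem:three} between \eqref{eq:gain} and \eqref{eq:wide0} for $n=0$, and between \eqref{eq:gain} and \eqref{eq:wide1} for $n=1$. For $0\le(-1)^n\tau\le\alpha$, the resulting decay rate is at least
\[
 y'+\tfrac13g\alpha=y'+4\rho=y+2\rho . \qedhere
\]
\end{proof}

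Starting from $y_0$, each step adds $2\rho$ to $y$ and multiplies $\log M$ by a fixed constant. This proves

\begin{corollary}\label{cor:decay}
For every $y\ge y_0$, the pair $\big(y,\exp(Ce^{Cy})\big)$ is admissible.
\end{corollary}

\section{The nonexistence proof}\label{sec:proof}

We first treat solutions that are localized at all junctions.

\begin{theorem}[Liouville theorem]\label{thm:liouville}
Assume A1 through A3. A solution obeying \eqref{eq:standing} vanishes identically.
\end{theorem}

\begin{proof}
We work at the junction $t_0$ and write $q=u(t_0)$, $K^\pm=K_0^\pm$, $\kappa^+=\kappa_0$ and $\kappa^-=\kappa_{-1}$. By Corollary \ref{cor:decay} and Lemma \ref{lem:kernel-bounds}, the functions $K^\pm$ are entire, and
\[
 |K^\pm(x+iv)|\le\exp(Ce^{C|v|})\,e^{-\alpha x}\qquad\text{for } x>x_0,\ v\in\R .
\]
For $x\le x_0$ we solve \eqref{eq:ode} along horizontal lines. By \eqref{eq:G} and Lemma \ref{lem:ode}, $|K^\pm(x+iv)|\le\exp(Ce^{C|v|}+C|x|)$ there. Altogether, for $z\in\C$, $\re s\ge-2$ and $|\im s|\le2$,
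\[
 |K^\pm(z+s)|+|\ti K^\pm(z+s)|\le A(z)e^{-\alpha\re s},\qquad \log A(z)=C(|x|+e^{C|v|}).
\]
So the Hankel operators $H_z^\pm$ and $\ti H_z^\pm$ are entire functions of $z$ with values in the Hilbert--Schmidt class. The determinants
\[
 \Theta^\pm(z)=\det\big(1+\kappa^\pm H_z^\pm\ti H_z^\pm\big)
\]
are therefore entire, and by Lemma \ref{lem:det},
\begin{equation}\label{eq:growth}
 \log|\Theta^\pm(z)|\le C(|x|^3+e^{C|v|}).
\end{equation}

For real $x$, the kernel of $H_x\ti H_x$ is $\int_x^\infty K(r+s)\ti K(r+s')\,dr$. Its derivative in $x$ is the rank one kernel $-K(x+s)\ti K(x+s')$. Hence, by \eqref{eq:mass},
\begin{equation}\label{eq:logderivative}
 \frac1{\kappa^+}\frac{(\Theta^+)'(x)}{\Theta^+(x)}=-\int_x^\infty|q|^2=\frac1{\kappa^-}\frac{(\Theta^-)'(x)}{\Theta^-(x)}\qquad\text{for } x>x_0 .
\end{equation}
The two outer expressions are meromorphic, so they agree on $\C$. If $\Theta^\pm$ vanishes to order $m^\pm\ge0$ at some point, comparing residues gives $m^+/\kappa^+=m^-/\kappa^-$. Since $\kappa^+\kappa^-<0$, both orders are zero. Thus neither determinant has a zero. As $\Theta^\pm(x)\to1$ for $x\to+\infty$, there is a single entire function $h$ with
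\[
 \Theta^\pm=e^{\kappa^\pm h},\qquad h(x)\to0\ \text{ as } x\to+\infty .
\]

Using the opposite signs once more, we see that \eqref{eq:growth} bounds $\re h$ both from above and from below. The interior gradient estimate for harmonic functions then gives
\[
 |h'(z)|\le C(1+|x|)^3e^{C_1|v|}
\]
with some constant $C_1$. So $\Phi(z)=h'(z)e^{iC_1z}(z+i)^{-3}$ is bounded and holomorphic in the closed upper half plane. By \eqref{eq:logderivative} and \eqref{eq:standing}, $|\Phi(x)|\le Ce^{-2\alpha_0x}$ for $x>x_0$, and therefore
\[
 \int_\R\frac{\log|\Phi(x)|}{1+x^2}\,dx=-\infty .
\]
For a bounded holomorphic function in the half plane this is possible only if $\Phi=0$, see \cite[Chapter II]{Garnett}. Hence $h=0$ and $\Theta^\pm=1$.

For real $x>x_0$, $\ti H_x^\pm$ is the adjoint of $H_x^\pm$. So $\kappa^\pm H_x^\pm\ti H_x^\pm$ is semidefinite and has norm at most $\frac12$, and $\Theta^\pm(x)=1$ implies $H_x^\pm=0$. Thus the entire functions $K^\pm$ vanish. By \eqref{eq:ode}, $G_0^\pm=0$, that is, $b_0^\pm=0$. One of the two couplings is negative, so $q=0$ by (F2). Conservation of power gives $u=0$.
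\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that no such $N$ exists. After shifting $t$ by multiples of $L$, there are solutions $u_k$, $k\in\N$, with power at least $\lambda$ that obey \eqref{eq:loc} for $|n|\le k$. By Lemma \ref{lem:smooth}, each $u_k$ is a Schwartz solution.

For such solutions the momentum $\im\int\bar u\,\partial_xu\,dx$ is conserved, and the derivative of $\int x|u|^2dx$ is $2d(t)$ times the momentum. With $D(t)=\int_{t_0}^td(s)\,ds$, equation \eqref{eq:nls} is invariant under
\[
 u(t,x)\mapsto e^{i\xi x-i\xi^2D(t)}u\big(t,x-x_2-2\xi D(t)\big),\qquad \xi,x_2\in\R,
\]
and this does not change the left hand side of \eqref{eq:loc}. So we may assume $\int x|u_k|^2dx=0$ for all $t$. If $\|e^{\alpha_0|x-x_1|}u_k(t_n)\|\le2B$, then
\[
 \lambda|x_1|\le\int|x-x_1|\,|u_k(t_n)|^2dx\le4B^2/\alpha_0 .
\]
Hence $\|e^{\alpha_0|x|}u_k(t_n)\|\le B'$ for $|n|\le k$, with $B'$ independent of $k$ and $n$.

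By Lemma \ref{lem:smooth}, a subsequence of $u_k(t_0)$ converges in $L^2$. Let $u$ be the solution with the limit as its value at $t_0$. Its power is at least $\lambda$. By continuous dependence and Fatou's lemma, it obeys \eqref{eq:standing} with the constant $B'$. This contradicts Theorem \ref{thm:liouville}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Up to translations, $|u(t_n)|$ takes at most $2m$ different values as $n$ varies. So \eqref{eq:loc} holds for all $n$, with some $\alpha_0$ and $B$, and Theorem \ref{thm:main} gives $u=0$.
\end{proof}

\appendix
\section{Three elementary bounds}\label{sec:appendix}

\begin{lemma}[Three lines bound]\label{lem:three}
Let $\Phi$ be holomorphic near the half strip $\Sigma=\{\sigma\ge\sigma_0,\ \tau_1\le\tau\le\tau_2\}$, with at most exponential growth in $\sigma$. Let $p,p'\in\R$. If $|\Phi(\eta)|\le Ae^{-(p+p'\tau)\sigma}$ on the boundary of $\Sigma$, then this bound holds in all of $\Sigma$.
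\end{lemma}

\begin{proof}
Apply the Phragm\'en--Lindel\"of principle to $\Phi(\eta)\exp(p\eta-ip'\eta^2/2)$. The second factor has modulus $e^{(p+p'\tau)\sigma}$.
\end{proof}

\begin{lemma}\label{lem:ode}
Let $P$ be a monic polynomial of degree at most $m$ with zeros in $|\eta|\le\eta_*$. Let $K$ and $G$ be holomorphic with $P(-i\partial_z)K=G$ in a convex domain containing the segments $[w,w+1]$ and $[w,z]$. Then
\[
 |K(z)|\le Ce^{C|z-w|}\Big(\int_0^1|K(w+s)|\,ds+\sup_{[w,w+1]\cup[w,z]}|G|\Big),
\]
where $C$ depends only on $m$ and $\eta_*$.
\end{lemma}

\begin{proof}
The case $P=1$ is trivial. Otherwise write $K=K_1+K_2$, where $K_1$ solves the equation with zero Cauchy data at $w$, and $K_2$ solves the homogeneous equation. Gronwall's lemma bounds $K_1$ on both segments in terms of $G$, and it bounds $K_2$ in terms of its Cauchy data at $w$. These data are bounded by $C\int_0^1|K_2(w+s)|\,ds$, because all norms on the finite dimensional solution space are equivalent. The constant is uniform since the polynomials in question form a compact set.
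\end{proof}

\begin{lemma}\label{lem:det}
Let $k_1,k_2$ be holomorphic near $\{\re s\ge-2,\ |\im s|\le2\}$ and bounded there by $Ae^{-\alpha\re s}$, with $A\ge2$. Let $H_j$ be the operator on $L^2(\R_+)$ with kernel $k_j(s+s')$. Then
\[
 \log|\det(1+\kappa H_1H_2)|\le C(\log A)^3,
\]
where $C$ depends only on $\alpha$ and $\kappa$.
\end{lemma}

\begin{proof}
Fix $m\in\N$. For $s\in[l,l+1)$ with $0\le l<m$, replace $k_1(s+s')$ by its Taylor polynomial in $s$ about $l$ of degree $m-1$. For $s\ge m$, replace it by zero. The resulting operator has rank at most $m^2$. By Cauchy's estimates on discs of radius $2$, it differs from $H_1$ by at most $CA(2^{-m}+e^{-\alpha m})$ in Hilbert--Schmidt norm. So the $j$th singular value of $H_1$ is at most $CAe^{-c\sqrt j}$. Since $\|H_2\|\le CA$, Weyl's inequality \cite[Chapter 3]{Simon} gives
\[
 \log|\det(1+\kappa H_1H_2)|\le\sum_{j\ge1}\log\big(1+CA^2e^{-c\sqrt j}\big)\le C(\log A)^3 . \qedhere
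\]
\end{proof}

\end{document}
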